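# Poisson Statistics of Delay Times for Wave Reflection from a Random Wire with Any Number of Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delay time law $\alpha\tau^{-2}e^{-\alpha/\tau}$ of a one-dimensional random potential is shown to be the one-point law of an exact Poisson process, which survives in multichannel wires. We study a semi-infinite random-matrix wire with $N$ channels, in any of the three Dyson classes, at any disorder strength and any coupling to the lead. The energies at which an eigenphase of the reflection matrix equals $\pi$, together with the partial delay times there, form a Poisson process of intensity $\varrho(E)e^{-\alpha/\tau}dE\,d\tau/\tau$, with $\varrho$ explicit. This follows from an exact conditional law for samples of finite length. For a weak contact we also obtain, in closed form, the joint law at any number of energies of the Wigner delay time and of its imaginary-potential counter, for passive, absorbing and amplifying media.

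The time that a reflected wave spends in a sample is encoded in the energy dependence of the reflection matrix $R(E)$ [1]. If $e^{i\phi_c}$ are the eigenvalues of $R$, the derivatives $\tau_c=d\phi_c/dE$ are the partial delay times [2], and their sum is the total Wigner delay time ($\hbar=1$). For a semi-infinite, weakly disordered sample with one channel, Texier and Comtet [3] found the distribution

$$P(\tau)=\frac{\alpha}{\tau^{2}}\,e^{-\alpha/\tau}.\tag{1}$$

Ramakrishna and Kumar [4] obtained it by adding a small uniform imaginary potential and reading the delay from the change in reflected intensity. Keeping this counter finite, they also treated an amplifying medium. The method was extended to $N$ channels by Beenakker and Brouwer [5], and the $N$-channel problem at finite length was studied by Grabsch and Texier [6]. Fyodorov [7] recently found the stationary admittance distribution of the $N$-channel white-noise wire in all three Dyson classes. Mean resonance densities are also known [8,9]. All of these are statistics at a single energy. Across energies, results exist for one channel. Titov and Fyodorov [10] computed the two-energy delay correlation approximately, and interpreted it by neglecting correlations between resonances. Nakano, Trinh and Trinh [11] showed that the spectral measures of certain scalar random Jacobi matrices are Dirichlet processes.

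Here we find an exact joint law, over the whole energy axis, for delay times in a wire with any number of channels. One might expect it to be complicated, since the levels within a localization length of a thick wire repel one another. Instead, the delay times seen from the end of a semi-infinite wire are exactly independent. The one-channel case of our key formula, Eq. (11), is equivalent to the result of Ref. [11]. The new results are those for $N>1$ and the finite-sample law from which they follow.

Take a chain of $n$ sites with $N$ orbitals on each. Matrix elements are real, complex or quaternion for Dyson index $\beta=1,2,4$. For $\beta=4$, a Kramers pair is counted once in spectra, traces and determinants. In every case $|\det X|^\beta$ is the Jacobian of $u\mapsto Xu$. The Hamiltonian is

$$(H\psi)_k=B_{k-1}\psi_{k-1}+A_k\psi_k+B_k^\dagger\psi_{k+1},\qquad \psi_0=\psi_{n+1}=0 .\tag{2}$$

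The $N\times N$ blocks $A_k=A_k^\dagger$ and $B_0,\dots,B_n$ are independent, with densities

$$P(A)\propto e^{-\frac12\operatorname{tr}A^2},\qquad P(B)\propto|\det B|^{2\theta-\beta N}e^{-\operatorname{tr}B^\dagger B}.\tag{3}$$

Any $\theta>\beta(N-1)/2$ is allowed. The value $\theta=\beta N/2$ gives Wegner's orbital chain [12], a block band matrix with independent Gaussian entries. The limit $\theta\to\infty$ is that of weak disorder.

Put $d=1+\beta(N-1)/2$. We use three standard properties of the Wishart law. The eigenvalues $s_i$ of $BB^\dagger$ have density proportional to $\prod_i s_i^{\theta-d}e^{-s_i}\prod_{i<j}|s_i-s_j|^\beta$. For $X\ge0$, $\langle e^{-\operatorname{tr}XB^\dagger B}\rangle=\det(1+X)^{-\theta}$. Finally, $\operatorname{tr}B^\dagger B$ is a gamma variable with mean $N\theta$.

Let $W$ be the $nN\times N$ matrix with $B_0$ in its first block and zeros elsewhere. Let $W'$ have $B_n^\dagger$ in its last block and zeros elsewhere. The far end of the sample is closed, so $W'$ is only auxiliary. A lead attached through $W$ with strength $\kappa>0$ gives the usual reflection matrix [2]

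$$R(z)=\frac{1-i\kappa G(z)}{1+i\kappa G(z)},\qquad G(z)=W^\dagger(z-H)^{-1}W=\sum_j\frac{v_jv_j^\dagger}{z-E_j}.\tag{4}$$

Here $E_j$ are the levels of $H$, and $v_j=W^\dagger\psi^{(j)}$ for the normalized eigenvectors $\psi^{(j)}$. Writing $z=E+i\eta$ adds a uniform imaginary potential, absorbing for $\eta>0$ and amplifying for $\eta<0$. Define the weights of level $j$ at the two ends by

$$y_j=|v_j|^2,\qquad y_j'=|W'^\dagger\psi^{(j)}|^2 .$$

An eigenphase of $R(E)$ equals $\pi$ precisely at the energies $E_j$. Near such a crossing, $G$ has an eigenvalue $y_j/(z-E_j)$ to leading order. The corresponding eigenvalue of $R$ is

$$-1-i\tau_j(z-E_j)+o(z-E_j),\qquad \tau_j=\frac{\alpha}{y_j},\qquad \alpha=\frac2\kappa .\tag{5}$$

Thus $\tau_j$ is the partial delay time at the crossing. It is also what the counter of Ref. [4] reads, since at $z=E_j+i\eta$ the squared modulus of (5) is $1-2\eta\tau_j+o(\eta)$. For one channel, this relation between delay and boundary weight appears in Refs. [9,13].

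We first solve the finite sample, using block tridiagonalization in the manner of Refs. [14,15]. An $lN\times N$ matrix with flat measure can be written as a unitary matrix acting on a square block $B$ placed above zeros, with measure $|\det B|^{\beta N(l-1)}dB$. Indeed, both measures induce $(\det S)^{\beta lN/2-d}dS$ on $S=B^\dagger B$.

Start with a full Hermitian matrix $H$ of size $nN$ and a full matrix $W$, both with flat measure. Apply the decomposition to $W$, with $l=n$, and absorb the unitary matrix into $H$. Then apply it to the part of the first block column of $H$ below the diagonal, with $l=n-1$, and continue. For integrands invariant under a change of basis, this gives

$$dH\,dW\ \propto\ \prod_{k=1}^{n}dA_k\prod_{k=0}^{n-1}|\det B_k|^{\beta N(n-k-1)}dB_k .\tag{6}$$

Introduce the square matrix $M=(W,HW,\dots,H^{n-1}W)$ and the product $C=B_nB_{n-1}\cdots B_0$. In the site basis, $M$ is block triangular with diagonal blocks $B_k\cdots B_0$. Hence

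$$|\det M|=\prod_{k=0}^{n-1}|\det B_k|^{n-k},\qquad W'^\dagger M=(0,\dots,0,C).\tag{7}$$

The second relation determines $W'$ from $H$, $W$ and $C$ in any basis. At fixed $B_0,\dots,B_{n-1}$ we have $dB_n/|\det B_n|^{\beta N}=dC/|\det C|^{\beta N}$. Also,

$$\tfrac12\sum_k\operatorname{tr}A_k^2+\sum_{k=0}^n\operatorname{tr}B_k^\dagger B_k=\sum_j\left(\tfrac12E_j^2+y_j+y_j'\right).$$

By (6) and (7), the ensemble (3) is therefore equivalent, for basis-independent quantities, to

$$\frac{dH\,dW}{|\det M|^{\beta N}}\;|\det C|^{2\theta-\beta N}dC\;\exp\Big[-\sum_j\big(\tfrac12E_j^2+y_j+y_j'\big)\Big].\tag{8}$$

Now pass to the eigenbasis of $H$, and write $v_j=\sqrt{y_j}\,\hat v_j$ with $\hat v_j$ a unit vector. The measure $dW$ contributes $\prod_jy_j^{\beta N/2-1}dy_j$. Row $j$ of $M$ is

$$\sqrt{y_j}\,(\hat v_j^\dagger,\ E_j\hat v_j^\dagger,\ \dots,\ E_j^{n-1}\hat v_j^\dagger).$$

So $|\det M|^{\beta N}$ depends on the weights only through the factor $\prod_jy_j^{\beta N/2}$, and the dependence on $\beta N$ cancels. Column $j$ of $M^{-1}$ is proportional to $y_j^{-1/2}$. By (7), the product $c_j=y_jy_j'$ thus depends only on the levels, the directions $\hat v$ and $C$. It is positive, because an eigenvector vanishing on an end site vanishes everywhere by (2).

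We conclude that **given all the $E_j$ and $c_j$, the weights $y_j$ are independent**, with laws

$$\frac{1}{2K_0(2\sqrt{c_j})}\;e^{-y_j-c_j/y_j}\,\frac{dy_j}{y_j},\tag{9}$$

where $K_0$ is the modified Bessel function. This holds for every $n$, $N$, $\beta$ and $\theta$.

To pass to the semi-infinite wire, define

$$\mu_n=\sum_jv_jv_j^\dagger\delta_{E_j},\qquad \xi_n=\operatorname{tr}\mu_n,\qquad \xi_n'=\sum_jy_j'\delta_{E_j},$$

and write $\xi(f)=\int f\,d\xi$. For positive functions $h$ and $h'$, Eq. (9) gives

$$\Big\langle e^{-\xi_n(h-1)-\xi_n'(h'-1)}\Big\rangle=\Big\langle\prod_j\frac{K_0\big(2\sqrt{c_j\,h(E_j)h'(E_j)}\,\big)}{K_0(2\sqrt{c_j})}\Big\rangle .\tag{10}$$

The right side depends only on the product $hh'$.

A block Jacobi matrix with $\sum_k\|B_k\|^{-1}=\infty$ is essentially self-adjoint on finitely supported vectors [16], and this condition holds almost surely. The truncated Hamiltonians therefore converge in the strong resolvent sense. Hence $\mu_n$ converges weakly, almost surely, to the spectral measure $\mu$ of the semi-infinite wire. Put $\xi=\operatorname{tr}\mu$.

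For bounded continuous $f$, it follows that $\xi_n(f)-\xi_{\lfloor n/2\rfloor}(f)\to0$. So $\xi_n(f)$ is asymptotically a function of the left half of the sample. By the reflection symmetry of (3), $\xi_n'(f)$ is asymptotically a function of the right half, with the same limit law. The two halves are independent.

Let $\Phi(h)=\langle e^{-\xi(h-1)}\rangle$ for bounded continuous $h\ge1$. Comparing (10) for the pairs $(h,h')$ and $(hh',1)$, and letting $n\to\infty$, gives

$$\Phi(h)\,\Phi(h')=\Phi(hh').$$

Let $\varrho=\langle\xi\rangle$, a measure of total mass $N\theta$. For bounded continuous $g\ge0$,

$$\Phi(e^g)=\Phi(e^{g/m})^m=\big[1-\varrho(g)/m+O(m^{-2})\big]^m\ \longrightarrow\ e^{-\varrho(g)}$$

as $m\to\infty$. With $1+f=e^g$, this reads

$$\big\langle e^{-\xi(f)}\big\rangle=\exp\Big[-\int\ln(1+f)\,d\varrho\Big].\tag{11}$$

The Laplace functional determines the law of a random measure, and (11) is that of a gamma process [17]. Thus $\xi$ gives independent gamma variables, of shape $\varrho(\Delta)$, to disjoint sets $\Delta$. In particular, (11) extends to every measurable $f$ with $\inf f>-1$ for which the integral is finite.

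The same formula determines $\varrho$. Choose $1+f(\epsilon)=|\epsilon-z|^2$, with $z=E+i\eta$ and $\eta\neq0$. Then only three blocks enter:

$$\xi(f)=\operatorname{tr}B_0B_0^\dagger\big[(A_1-E)^2+\eta^2+B_1^\dagger B_1-1\big].$$

Let $s_i$ be the eigenvalues of $B_0B_0^\dagger$, and work in its eigenbasis. The factors in the average are as follows.

- The term $-1$ cancels the factor $\prod_ie^{-s_i}$ in their density.
- The average over $B_1$ gives $\prod_i(1+s_i)^{-\theta}$.
- Each diagonal element of $A_1$ gives $(1+2s_i)^{-1/2}e^{-E^2s_i/(1+2s_i)}$.
- Each off-diagonal pair gives $(1+s_i+s_j)^{-\beta/2}$.

Consequently

$$\exp\Big[-\int\ln|\epsilon-z|^2\,\varrho(d\epsilon)\Big]=\text{const}\times I_N(z),\tag{12}$$

where $I_0=1$ and

$$I_m(z)=\int_{0<s_1<\dots<s_m}\prod_{i=1}^m u(s_i)\,e^{-\eta^2s_i}ds_i\prod_{i<j}\frac{(s_j-s_i)^\beta}{(1+s_i+s_j)^{\beta/2}},\qquad u(s)=\frac{s^{\theta-d}\,e^{-E^2s/(1+2s)}}{(1+s)^{\theta}\sqrt{1+2s}} .\tag{13}$$

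Each pair factor is at most $s_j^{\beta/2}$, and $u(s)\le\min(s^{\theta-d},s^{-d-1/2})$. So these integrals converge for $m\le N$, even at $\eta=0$, and (12) extends to real $z$ by monotone convergence. Integrals of similar structure describe the Lyapunov spectrum of the white-noise wire [18].

Apply $-\frac12\partial_\eta$ to the logarithm of (12). The left side becomes $\int\eta\,|\epsilon-z|^{-2}\varrho(d\epsilon)$. On the right, a factor $\eta\sum_is_i$ is inserted in (13) and the result is divided by $I_N$.

The part of the integrand that involves $s_N$, apart from $e^{-\eta^2s_N}$, is bounded by $s_N^{-3/2}$ and is asymptotic to $2^{-1/2}e^{-E^2/2}s_N^{-3/2}$. Substitute $s_N=\sigma/\eta^2$. By dominated convergence, the term $\eta s_N$ tends to $\sqrt{\pi/2}\,e^{-E^2/2}I_{N-1}(E)$ as $\eta\downarrow0$. The other terms are $O(\eta)$, since integrating out $s_N$ bounds the large-$s_{N-1}$ integrand by a multiple of $\eta\,s_{N-1}^{-1-\beta/2}$. The convergence is locally uniform in $E$. Therefore $\varrho$ has the continuous positive density

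$$\varrho(E)=\frac{e^{-E^2/2}}{\sqrt{2\pi}}\;\frac{I_{N-1}(E)}{I_N(E)} .\tag{14}$$

Since $\ln(1+f)=\int_0^\infty(1-e^{-fy})e^{-y}dy/y$, Eq. (11) now says that $\xi$ is purely atomic. The positions and masses of its atoms form a Poisson process of intensity $\varrho(E)\,dE\,e^{-y}dy/y$.

It remains to check that each atom of $\xi$ is a single crossing, and not several that merge as $n\to\infty$. Let $Q(\mu)=\sum_E\operatorname{tr}\mu(\{E\})^2$. This is the mass of the closed set $E=E'$ under the positive measure $\operatorname{tr}[\mu(dE)\mu(dE')]$. Weak convergence therefore gives

$$\limsup_nQ(\mu_n)\le Q(\mu)\le\sum_E\xi(\{E\})^2 .$$

All three quantities are bounded by $(\operatorname{tr}B_0^\dagger B_0)^2$. The last has mean $N\theta$, by the Poisson law. On the other hand, integration by parts in (9) yields

$$\langle Q(\mu_n)\rangle=\Big\langle\sum_jy_j^2\Big\rangle=\Big\langle\sum_j(y_j+c_j)\Big\rangle\ge N\theta .$$

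By the reverse Fatou lemma, $Q(\mu)=\sum_E\xi(\{E\})^2$ almost surely, and $Q(\mu_n)\to Q(\mu)$ in mean.

The first statement means that every atom of $\mu$ has rank one. Thus (5) holds in the semi-infinite wire for $z=E_j+i\eta$. The second, combined with the same upper bound on closed intervals, shows that $\sum_jy_j^2\delta_{E_j}$ converges along with $\sum_jy_j\delta_{E_j}$. Each limiting atom is therefore carried by one level of the long sample, and the point processes converge in probability.

Substituting $y=\alpha/\tau$ gives our main result. **In the semi-infinite wire, for every $N$, $\beta$, $\theta$ and $\kappa$, the pairs $(E_j,\tau_j)$ form a Poisson point process of intensity**

$$\boxed{\ \varrho(E)\,dE\;\frac{e^{-\alpha/\tau}}{\tau}\,d\tau\ }\tag{15}$$

**with $\alpha=2/\kappa$ and $\varrho$ given by (14).** For example, the shortest crossing delay in an energy window $\Delta$ exceeds $\tau$ with probability $\exp[-\varrho(\Delta)\int_{\alpha/\tau}^\infty e^{-y}dy/y]$.

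An eigenphase stays within a small angular window $\delta\phi$ around $\pi$ over an energy range $\delta\phi/\tau_j$. Sampling at fixed energy, with the eigenphase conditioned to be $\pi$, thus weights (15) by $1/\tau$. After normalization, this is exactly Eq. (1). The law of Refs. [3,4] therefore holds, in this conditional form, for every channel number and disorder strength of the model.

We now keep the imaginary potential finite, with either sign. For gain we use the formal stationary solution, as in Ref. [4]. Define

$$t(z)=\sum_j\frac{y_j}{|E_j-z|^2}=\frac{1}{\kappa\eta}\operatorname{tr}\big[(1+R)^{-1}(1-RR^\dagger)(1+R^\dagger)^{-1}\big].\tag{16}$$

The second form follows by taking the Hermitian part of $(1+R)^{-1}(1-R)=i\kappa G$. It shows that $t$ is measurable in reflection at any coupling. It is the intensity stored in the wire when unit amplitude is imposed at the contact, summed over channels.

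At a fixed real energy, $t$ is almost surely finite, by (11) and (14). Then $G$ has a boundary value and a derivative there, and $2\kappa t=\sum_c\tau_c/\cos^2(\phi_c/2)$. Expanding (4) for a weak contact gives

$$\lim_{\kappa\to0}\frac1{2\kappa}\sum_c\tau_c=t(E),\qquad \lim_{\kappa\to0}\frac1{2\kappa}\left[-\frac{\ln\det R^\dagger R}{2\eta}\right]=t(E+i\eta).\tag{17}$$

The bracket is the multichannel form of the counter reading whose distribution was given for the amplifying medium in Ref. [4].

Take distinct points $z_1,\dots,z_p$ in the closed upper half-plane. This covers gain too, since $t$ is even in $\eta$. For $\lambda_a>0$, define $w_1,\dots,w_p$ in the upper half-plane by the factorization

$$1+\sum_{a=1}^p\frac{\lambda_a}{|\epsilon-z_a|^2}=\prod_{a=1}^p\frac{|\epsilon-w_a|^2}{|\epsilon-z_a|^2},\qquad\epsilon\in\mathbb R .$$

Such $w_a$ exist because, after clearing denominators, the left side is a monic real polynomial of degree $2p$ without real zeros. Equations (11) and (12) give the complete joint law:

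$$\boxed{\ \Big\langle\exp\Big[-\sum_{a=1}^p\lambda_a\,t(z_a)\Big]\Big\rangle=\prod_{a=1}^p\frac{I_N(w_a)}{I_N(z_a)}\ }\tag{18}$$

With gain or absorption, all joint cumulants are finite and equal

$$(p-1)!\int\varrho(\epsilon)\prod_{a=1}^p|\epsilon-z_a|^{-2}\,d\epsilon .$$

For weak disorder, (18) becomes elementary. Put $z=2\sqrt\theta\cos q+\zeta/\sqrt\theta$, with $0<q<\pi$, and substitute $s=\theta\sigma$ in (13). We have

$$e^{E^2/2}u(s)=\frac{s^{-d}}{\sqrt{1+2s}}\exp\Big[-\theta\ln\Big(1+\frac1s\Big)+\frac{E^2}{2+4s}\Big].$$

As $\theta\to\infty$, the exponential tends to $e^{-\sin^2q/\sigma}$. Since $\ln(1+1/s)\ge2/(1+2s)$, it is bounded by $(1+1/s)^{-\delta\theta}$ for some $\delta>0$. This in turn is at most $(1+\delta/m\sigma)^{-m}$, for any fixed $m$ and large $\theta$. Dominated convergence then gives, locally uniformly in $\zeta$,

$$\frac{I_N(z)}{I_N(2\sqrt\theta\cos q)}\longrightarrow e^{-2N\cos q\operatorname{Re}\zeta}\,\frac{J(\operatorname{Im}\zeta)}{J(0)},$$

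where

$$J(\eta)=\int\prod_{i=1}^N\frac{e^{-\sin^2q/\sigma_i-\eta^2\sigma_i}}{\sigma_i^{d+1/2}}\,d\sigma_i\prod_{i<j}\frac{|\sigma_i-\sigma_j|^\beta}{(\sigma_i+\sigma_j)^{\beta/2}} .$$

By (12), $\ln I_N$ is harmonic in the upper half-plane. The limit inherits this property, so $\ln J$ is affine for $\eta\ge0$. Laplace's method at large $\eta$ fixes its slope as $-2b$, with $b=N\sin q$.

Measure $t$ in units of $\theta$, and use the rescaled energy for $\zeta_a$, $w_a$ and $\eta$. The real parts cancel in (18), because the polynomials with roots $w_a,\bar w_a$ and $\zeta_a,\bar\zeta_a$ share their two leading coefficients. Hence

$$\Big\langle e^{-\sum_a\lambda_at(\zeta_a)}\Big\rangle=\exp\Big[-2b\sum_a\operatorname{Im}(w_a-\zeta_a)\Big].\tag{19}$$

At one energy, $\operatorname{Im}w=\sqrt{\eta^2+\lambda}$, and Laplace inversion gives

$$P(t)=\frac{b}{\sqrt{\pi t^3}}\exp\Big[-\frac{(b-|\eta|t)^2}{t}\Big].\tag{20}$$

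The channel number only sets the scale $b$, and $\beta$ drops out. For $N=1$, this is the inverse Gaussian form known for the local density of states of a single channel [19]. For $\eta\ne0$ all its moments are finite, as was found for the one-channel amplifier in Ref. [4].

Three remarks clarify the meaning and scope of these results. First, (15) differs from the familiar Poisson statistics of localized levels [20]. Those arise in windows that shrink with the sample size, where neighbouring levels are far apart in space. Equation (15) holds on every energy scale, including for levels that overlap strongly near the contact. In a finite sample, all correlations between levels reside in the variables $E_j$ and $c_j$ of (9), and they disappear from the boundary weights as the far end recedes.

Second, the mechanism is a scaling symmetry. The map $y_j\to h(E_j)y_j$, $y_j'\to y_j'/h(E_j)$ is the Toda flow in Moser's spectral variables [21]. It preserves everything in (8) except the two boundary terms. The gamma process is known to be quasi-invariant under such multiplications [22]. The conditional law (9) resembles one found by Matsumoto and Yor for exponential functionals of Brownian motion [23].

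Third, the derivation uses the distribution (3), and we have not proved universality for other disorder. For $N=1$, the measure $\xi$ determines $R(z)$ completely. For $N>1$ at finite $\kappa$, the total Wigner delay at a fixed energy also depends on the directions $\hat v_j$, which (15) does not describe. Equations (9), (15) and (18) hold at any coupling, but identifying $2\kappa t$ with the Wigner delay requires a weak contact.

To summarize, the single-energy, single-channel delay law extends to an exact Poisson process over the whole spectrum of a multichannel random wire, with or without time-reversal symmetry. The result comes from a conditional independence that holds at every sample length. It also yields the joint law of the weak-contact delay time and of its imaginary-potential counter at any number of energies.

---

[1] E. P. Wigner, Phys. Rev. **98**, 145 (1955); F. T. Smith, Phys. Rev. **118**, 349 (1960).

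[2] Y. V. Fyodorov and H.-J. Sommers, J. Math. Phys. **38**, 1918 (1997).

[3] C. Texier and A. Comtet, Phys. Rev. Lett. **82**, 4220 (1999).

[4] S. A. Ramakrishna and N. Kumar, arXiv:cond-mat/9906098.

[5] C. W. J. Beenakker and P. W. Brouwer, Physica E **9**, 463 (2001).

[6] A. Grabsch and C. Texier, arXiv:2002.12077.

[7] Y. V. Fyodorov, arXiv:2611.21067.

[8] Y. V. Fyodorov, M. A. Skvortsov and K. S. Tikhonov, arXiv:2211.03376; Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574.

[9] Y. V. Fyodorov, arXiv:2608.15562.

[10] M. Titov and Y. V. Fyodorov, arXiv:cond-mat/9909010.

[11] F. Nakano, H. D. Trinh and K. D. Trinh, *The spectral measures of random Jacobi matrices related to beta ensembles at high temperature and Dirichlet processes*, preprint.

[12] F. Wegner, Phys. Rev. B **19**, 783 (1979).

[13] A. Ossipov and Y. V. Fyodorov, Phys. Rev. B **71**, 125133 (2005).

[14] H. F. Trotter, Adv. Math. **54**, 67 (1984); I. Dumitriu and A. Edelman, J. Math. Phys. **43**, 5830 (2002).

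[15] B. Rider and B. Valkó, *Solvable families of random block tridiagonal matrices*, preprint (2024).

[16] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators* (AMS, 1968), Chap. VII.

[17] J. F. C. Kingman, *Poisson Processes* (Oxford, 1993).

[18] A. Grabsch, arXiv:2611.34455.

[19] B. L. Altshuler and V. N. Prigodin, Sov. Phys. JETP **68**, 198 (1989).

[20] S. A. Molchanov, Commun. Math. Phys. **78**, 429 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[21] J. Moser, Lect. Notes Phys. **38**, 467 (1975).

[22] N. Tsilevich, A. Vershik and M. Yor, J. Funct. Anal. **185**, 274 (2001).

[23] H. Matsumoto and M. Yor, Probab. Surveys **2**, 312 and 348 (2005).
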